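\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fS}{\mathfrak S}
\newcommand{\OfS}{\overline{\mathfrak S}}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\V}{V_\lambda}
\newcommand{\Q}{Q_\lambda}
\newcommand{\B}{\mathcal B_\lambda}
\newcommand{\Bo}{\mathcal B_\lambda^{\circ}}
\newcommand{\Bbar}{\overline{\mathcal B}}
\newcommand{\bk}{\mathbf k}
\newcommand{\bt}{\mathbf t}
\newcommand{\bb}{\mathbf b}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\Zo}{\mathcal Z_{\hat\omega}^{\rm bl}(\fS,\lambda)}
\newcommand{\Ze}{\mathcal Z_{\hat\eta}^{\rm bl}(\fS,\lambda)}
\newcommand{\PT}{\Phi^{\mathbb T}}

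\begin{document}

\title{Rhombus numbers and centers of ${\rm SL}_n$ quantum Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of Z.~Wang's theorem describing the center of the balanced Fock--Goncharov algebra of a punctured surface, and its rank over the center, for every $n$ and every root of unity. Knutson--Tao rhombus numbers show that, modulo the kernel of the exchange matrix, the balanced lattice is dual to the lattice of all integer vectors. This duality determines the normal form of the commutation matrix, from which the center and the rank can be read off.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We fix an integer $n\geq 2$ and write $\BZ_n=\BZ/n\BZ$. Algebras are over $\mathbb C$, and vectors are rows.

\subsection{Review of the balanced Fock--Goncharov algebra}

Let $\OfS$ be a closed connected oriented surface of genus $g$, and let $\cP\subset\OfS$ be a set of $m\geq1$ punctures with $2g-2+m>0$. An ideal triangulation $\lambda$ of $\fS=\OfS\setminus\cP$ determines a quiver with vertex set $\V$ and signed adjacency matrix $\Q$ \cite{FG06}. It also determines a lattice $\B$ of \emph{balanced} vectors, with $n\BZ^{\V}\subset\B\subset\BZ^{\V}$ \cite{LY23}. Each puncture $p$ contributes balanced vectors $\bb(\lambda,p,i)$, $1\leq i\leq n-1$. All of these are defined in \S\ref{sec-prelim}.

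For a nonzero complex number $\hat\omega$, the \emph{balanced Fock--Goncharov algebra} $\Zo$ has as a basis the Weyl-ordered monomials $Z^{\bk}$, $\bk\in\B$, which multiply by the rule
\begin{equation}\label{eq-product}
Z^{\bk}Z^{\bt}=\hat\omega^{\,n\langle\bk,\bt\rangle}Z^{\bk+\bt},
\qquad\text{where}\quad
\langle\bk,\bt\rangle:=\tfrac1n\,\bk\Q\bt^T .
\end{equation}
This algebra receives the quantum trace map from the ${\rm SL}_n$-skein algebra \cite{LY23}, so its representations give representations of the skein algebra.

\subsection{The center and the rank at roots of unity}

We use the root of unity assumption of \cite{Wan25}, which places no restriction on the order.
\begin{itemize}
\item[(R1)] $\hat\omega^2$ is a root of unity of order $N''$. Let $N'=N''/\gcd(N'',n)$ be the order of $\hat\omega^{2n}$, and put $d=\gcd(N',n)$, $N=N'/d$ and $\hat\eta=\hat\omega^{N^2}$.
\end{itemize}
By \eqref{eq-product}, the formula $\PT(Z^{\bk})=Z^{N\bk}$ defines an algebra embedding $\PT\colon\Ze\to\Zo$. For a positive integer $M$, put
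\[
\mathcal B_{\lambda,M}=\{\bk\in\B\mid \langle\bk,\bt\rangle\in M\BZ\text{ for all }\bt\in\B\},
\]
and let $\Ze_d\subset\Ze$ be the span of the $Z^{\bk}$ with $\bk\in\mathcal B_{\lambda,d}$. Our purpose is to give a new proof of the main theorem of \cite{Wan25}.

\begin{theorem}[{\cite[Theorem 1.1]{Wan25}; proved in \S\ref{sub-main}}]\label{thm-main}
Under assumption {\rm (R1)}, the following hold.
\begin{enumerate}[label={\rm (\alph*)}]
\item The subalgebra $\PT\big(\Ze_d\big)$ and the monomials $Z^{\bb(\lambda,p,i)}$, for $p\in\cP$ and $1\leq i\leq n-1$, generate the center of $\Zo$.
\item As a module over its center, $\Zo$ is free of rank
\[
d^{2g}N^{2(n^2-1)(g-1)+n(n-1)m}.
\]
\end{enumerate}
\end{theorem}

To our knowledge, Wang's is the only earlier proof for general $n$. For (a), it analyzes the quadrilateral around each edge of $\lambda$, using matrix identities from \cite{LY23,KaW24} and quantum traces of corner arcs from \cite{LY23,KiW24}. For (b), it identifies $\langle\cdot,\cdot\rangle$ modulo $n$ with the intersection form of $\OfS$ by a long computation.

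The proof below needs none of these steps. Each arrow of the quiver is the short diagonal of a rhombus, and we attach to a vector $\bk$ its alternating sums over these rhombi. Then $\bk$ is balanced exactly when all these numbers lie in $n\BZ$, and the entries of $\bk\Q$ are the differences of consecutive numbers around the punctures. It follows that, for rational vectors $\bk$,
\begin{equation}\label{eq-intro-key}
\bk\Q\in n\BZ^{\V}\quad\Longleftrightarrow\quad \bk\in\B+\ker\Q .
\end{equation}
In other words, $\B$ and $\BZ^{\V}$ are dual lattices modulo $\ker\Q$. The invariants of the form $\langle\cdot,\cdot\rangle$ can therefore be recovered from a finite quotient of $\B$, regarded merely as an abelian group. This quotient is $H^1(\OfS;\BZ_n)$, and we obtain the following.

\begin{theorem}[{\cite[Corollary 1.2]{Wan25}; proved in \S\ref{sub-normal}}]\label{thm-normal}
Let $r=(n^2-1)(g-1)+\frac12n(n-1)m$. The vectors $\bb(\lambda,p,i)$ extend to a basis of $\B$ by vectors $\bx_1,\by_1,\dots,\bx_r,\by_r$ such that
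\[
\langle\bx_l,\by_l\rangle=-\langle\by_l,\bx_l\rangle=
\begin{cases}1&1\leq l\leq g,\\ n& g<l\leq r,\end{cases}
\]
and all other pairings of basis vectors vanish.
\end{theorem}

In \cite{Wan25}, Theorem~\ref{thm-normal} is deduced from Theorem~\ref{thm-main}. We argue in the opposite order, as Bonahon--Liu \cite{BL07} and Bonahon--Wong \cite{BW17} did for $n=2$ using double covers; see also \cite{KQ19}. For general $n$, Goncharov \cite{Gon17} describes $\BZ^{\V}$ through the homology of a spectral cover. No covers are needed here.

The local ingredients of our proof come from earlier work. Rhombus numbers appear in the hives of Knutson and Tao \cite{KT99}. Goncharov and Shen related them to their potential \cite{GS15}, and used the cycles around punctures to describe Weyl group actions \cite[\S8]{GS18}. Lemma~\ref{lem-difference} is the additive form of a relation familiar in that setting: the ratio of two consecutive rhombus monomials is a cluster $\mathcal X$-variable. Congruence conditions on rhombus numbers were used for $n=3$ by Douglas and Sun \cite{DS20}. For general $n$, Cremaschi and Douglas \cite{CD24} consider the balanced Knutson--Tao lattice of a triangle and record a one-triangle version of Lemma~\ref{lem-b}. Lemma~\ref{lem-cohomology} is a cohomological version of Wang's map $\B\to H_1(\OfS;\BZ_n)$. Our contribution is to derive \eqref{eq-intro-key} from these ingredients and to deduce both theorems from it. Every lemma is proved below, and we quote only textbook facts about abelian groups and surfaces.

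\section{Preliminaries}\label{sec-prelim}

This section recalls the definitions of \cite{LY23,Wan25} in the form we need.

\subsection{The quiver of a triangulation}

Let
\[
\Delta=\{(x_1,x_2,x_3)\in\mathbb R_{\geq0}^3\mid x_1+x_2+x_3=n\},
\]
with corners $v_1=(n,0,0)$, $v_2=(0,n,0)$, $v_3=(0,0,n)$ in counterclockwise order. The lines $\{x_j=i\}$, $i\in\BZ$, cut $\Delta$ into $n^2$ \emph{small triangles}, whose sides are the \emph{small edges}. Orient $\partial\Delta$ counterclockwise, and direct each small edge like the side of $\Delta$ parallel to it. Every small triangle is then a directed $3$-cycle.

We regard $\lambda$ as a cell decomposition of $\OfS$ with vertex set $\cP$, whose faces are copies of $\Delta$ glued affinely along their sides, compatibly with the orientation. The set $\V$ of \emph{small vertices} consists of the images of the integer points other than the corners. The \emph{arrows} of the quiver are the small edges not contained in the boundary of their face. (The half-arrows that \cite{LY23,Wan25} place on the sides of the faces cancel in pairs.) The entry $\Q(u,v)$ is the number of arrows $u\to v$ minus the number of arrows $v\to u$. Thus, for $\bk\in\BQ^{\V}$,
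\begin{equation}\label{eq-kQ}
(\bk\Q)(v)=\sum_{u\to v}\bk(u)-\sum_{v\to u}\bk(u).
\end{equation}
There are $3(2g-2+m)$ edges, each with $n-1$ small vertices, and $2(2g-2+m)$ faces, each with $\binom{n-1}2$ interior small vertices. Hence
\begin{equation}\label{eq-count}
|\V|=(n^2-1)(2g-2+m)=2r+(n-1)m,
\end{equation}
with $r$ as in Theorem~\ref{thm-normal}.

\subsection{Balanced vectors}

We extend every $\bk\in\BQ^{\V}$ by zero to the punctures. For a face $\tau$, let $\bk_\tau$ be the pullback of $\bk$ to $\Delta\cap\BZ^3$. The vector $\bk$ is \emph{balanced} if for each face $\tau$ there are integers $c_1,c_2,c_3$ such that
\begin{equation}\label{eq-balanced}
\bk_\tau(x)-(c_1x_1+c_2x_2+c_3x_3)\in n\BZ\qquad\text{for all }x\in\Delta\cap\BZ^3 .
\end{equation}
At the corners this condition holds automatically, so this is the usual definition. The balanced vectors form a group $\B$ with $n\BZ^{\V}\subset\B\subset\BZ^{\V}$.

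For $p\in\cP$ and $1\leq i\leq n-1$, define $\bb(\lambda,p,i)$ by
\begin{equation}\label{eq-b}
\bb(\lambda,p,i)_\tau(x)=\sum_{j}\beta_i(x_j),
\qquad
\beta_i(t)=(n-i)t-n\max(t-i,0),
\end{equation}
where the sum is over those $j$ for which the corner $v_j$ of $\tau$ lies at $p$. Since $\beta_i(0)=\beta_i(n)=0$, these functions agree along the edges of $\lambda$ and vanish at the punctures. Since $\beta_i(t)\equiv-it \pmod n$, the vector $\bb(\lambda,p,i)$ is balanced. It is the vector of \cite{Wan25}: there the corner $v_j$ contributes $(n-i)x_j$, plus $n(t+i-n)$ when $x_j=n-t$ with $1\leq t\leq n-i-1$, and this total is $\beta_i(x_j)$.

\section{Rhombus numbers and the balanced lattice}\label{sec-rhombus}

In this section we express $\B$, $\Q$ and the vectors $\bb(\lambda,p,i)$ in terms of rhombus numbers. The three resulting lemmas give \eqref{eq-intro-key} (Proposition~\ref{prop-key}).

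\subsection{Rhombus numbers}

\begin{definition}
Let $a\colon u\to v$ be an arrow in a face $\tau$. The two small triangles containing $a$ form a rhombus; let $y,z$ be its other two vertices. The {\bf rhombus number} of $\bk\in\BQ^{\V}$ at $a$ is
\[
R_{\bk}(a)=\bk_\tau(u)+\bk_\tau(v)-\bk_\tau(y)-\bk_\tau(z).
\]
\end{definition}

The same formula applies to any function on $\Delta\cap\BZ^3$. It gives zero for linear functions, because $u+v=y+z$.

\begin{lemma}\label{lem-balanced}
A vector $\bk\in\BQ^{\V}$ is balanced if and only if $R_{\bk}(a)\in n\BZ$ for every arrow $a$.
\end{lemma}

\begin{proof}
Necessity follows from \eqref{eq-balanced}. Conversely, fix a face $\tau$ and choose $c_1,c_2,c_3\in\BQ$ such that $f=\bk_\tau-\sum_jc_jx_j$ vanishes at the three vertices of one small triangle. The rhombus numbers of $f$ lie in $n\BZ$. So if $f$ has values in $n\BZ$ at three vertices of a rhombus, it does so at the fourth. Passing from each small triangle to its neighbors, we find that all values of $f$ lie in $n\BZ$. In particular $f(v_j)=-nc_j\in n\BZ$. Thus the $c_j$ are integers, and \eqref{eq-balanced} holds.
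\end{proof}

Every arrow lies on exactly one line $\{x_j=i\}$ of its face, with $1\leq i\leq n-1$, and the arrows on this line run counterclockwise around the corner $v_j$. For fixed $i$, the lines belonging to all the corners at a puncture $p$ join into one closed directed path around $p$, which we call the \emph{cycle} $\gamma(p,i)$. The cycles partition the set of arrows, and every small vertex lies on some cycle.

\begin{lemma}\label{lem-difference}
Let $a\colon u\to v$ and $a'\colon v\to u'$ be consecutive arrows of a cycle $\gamma(p,i)$. Then, for every $\bk\in\BQ^{\V}$,
\[
(\bk\Q)(v)=R_{\bk}(a)-R_{\bk}(a').
\]
\end{lemma}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=1.25,
  ar/.style={-stealth,thick,shorten >=2pt,shorten <=2pt}]
\filldraw[fill=gray!15,draw=gray] (-1,0)--(-.5,.87)--(0,0)--(-.5,-.87)--cycle;
\filldraw[fill=gray!15,draw=gray] (1,0)--(.5,.87)--(0,0)--(.5,-.87)--cycle;
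\draw[ar] (-1,0)--(0,0) node[midway,above]{$a$};
\draw[ar] (0,0)--(1,0) node[midway,above]{$a'$};
\draw[ar] (0,0)--(-.5,.87);  \draw[ar] (0,0)--(-.5,-.87);
\draw[ar] (.5,.87)--(0,0);   \draw[ar] (.5,-.87)--(0,0);
\fill (0,0) circle (1.2pt);  \node at (0,-.42) {$v$};
\node[left] at (-1,0) {$u$};       \node[right] at (1,0) {$u'$};
\node[above] at (-.5,.87) {$y$};   \node[above] at (.5,.87) {$y'$};
\node[below] at (-.5,-.87) {$z$};  \node[below] at (.5,-.87) {$z'$};
\begin{scope}[xshift=4cm]
\filldraw[fill=gray!15,draw=gray] (-.87,.5)--(0,1)--(0,0)--(-.87,-.5)--cycle;
\filldraw[fill=gray!15,draw=gray] (.87,.5)--(0,1)--(0,0)--(.87,-.5)--cycle;
\draw[dashed,thick] (0,1)--(0,-1) node[below]{$e$};
\draw[ar] (-.87,.5)--(0,0) node[midway,above]{$a$};
\draw[ar] (0,0)--(.87,.5) node[midway,above]{$a'$};
\draw[ar] (0,0)--(-.87,-.5);  \draw[ar] (.87,-.5)--(0,0);
\fill (0,0) circle (1.2pt);   \node at (-.15,-.32) {$v$};
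\node[left] at (-.87,.5) {$u$};   \node[right] at (.87,.5) {$u'$};
\node[left] at (-.87,-.5) {$z$};  \node[right] at (.87,-.5) {$z'$};
\node[above] at (0,1) {$y=y'$};
\end{scope}
\end{tikzpicture}
\caption{The arrows at a vertex $v$ inside a face (left) and on an edge $e$ of $\lambda$ (right). The puncture $p$ is toward the top.}\label{fig-rhombi}
\end{figure}

\begin{proof}
Let $y,z$ and $y',z'$ be the other vertices of the rhombi of $a$ and $a'$, with $y$ and $y'$ on the side facing $p$ (Figure~\ref{fig-rhombi}). Then
\begin{equation}\label{eq-six}
R_{\bk}(a)-R_{\bk}(a')=\big(\bk(u)+\bk(y')+\bk(z')\big)-\big(\bk(u')+\bk(y)+\bk(z)\big).
\end{equation}
Since small triangles are directed $3$-cycles, the small edges run from $u,y',z'$ to $v$, and from $v$ to $u',y,z$. If $v$ is interior to a face, these are the six arrows at $v$, so \eqref{eq-six} equals \eqref{eq-kQ}.

If $v$ lies on an edge $e$ of $\lambda$, then $y=y'$ is the next integer point of $e$ toward $p$, possibly $p$ itself. The terms $\bk(y')$ and $\bk(y)$ cancel. The other four terms correspond to the four arrows at $v$, two on each side of $e$, so again \eqref{eq-six} equals \eqref{eq-kQ}.
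\end{proof}

\begin{lemma}\label{lem-b}
The rhombus number of $\bb(\lambda,p,i)$ is $n$ at each arrow of $\gamma(p,i)$, and $0$ at every other arrow.
\end{lemma}

\begin{proof}
Consider one summand $\beta_i(x_j)$ of \eqref{eq-b}. At an arrow on the line $\{x_j=t\}$, its rhombus number is
\[
2\beta_i(t)-\beta_i(t+1)-\beta_i(t-1)=n\,\delta_{i,t}.
\]
For an arrow in either of the other two directions, $x_j$ is constant on each of two opposite sides of the rhombus, so the four terms cancel in pairs. Now sum over the corners at $p$.
\end{proof}

\subsection{The kernel of $\Q$ and the duality}

Put
\[
K=\{\bk\in\BQ^{\V}\mid\bk\Q=\mathbf 0\},\qquad \Bo=\B\cap K .
\]

\begin{proposition}\label{prop-key}
The following hold.
\begin{enumerate}[label={\rm (\alph*)}]
\item $\{\bk\in\BQ^{\V}\mid \bk\Q\in n\BZ^{\V}\}=\B+K$.
\item The vectors $\bb(\lambda,p,i)$, for $p\in\cP$ and $1\leq i\leq n-1$, form a $\BZ$-basis of $\Bo$.
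\end{enumerate}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem-balanced} and \ref{lem-difference} give the inclusion $\supset$ in (a). By Lemmas~\ref{lem-difference} and \ref{lem-b}, the $\bb(\lambda,p,i)$ lie in $\Bo$ and are linearly independent.

Choose one arrow $a_{p,i}$ in each cycle $\gamma(p,i)$. For $\bk\in\BQ^{\V}$, set
\begin{equation}\label{eq-subtract}
\bk'=\bk-\sum_{p,i}\frac{R_{\bk}(a_{p,i})}{n}\,\bb(\lambda,p,i).
\end{equation}
Then $\bk'\Q=\bk\Q$, and $R_{\bk'}(a_{p,i})=0$ by Lemma~\ref{lem-b}. Walking along each cycle from $a_{p,i}$ and applying Lemma~\ref{lem-difference}, we see that every rhombus number of $\bk'$ is a sum of entries of $-\bk\Q$.

If $\bk\Q\in n\BZ^{\V}$, then $\bk'\in\B$ by Lemma~\ref{lem-balanced}. This proves (a).

If $\bk\in\Bo$, then all rhombus numbers of $\bk'$ vanish. By Lemma~\ref{lem-balanced}, every rational multiple of $\bk'$ lies in $\B\subset\BZ^{\V}$, so $\bk'=\mathbf 0$. The coefficients in \eqref{eq-subtract} are integers by the same lemma. This proves (b).
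\end{proof}

\section{The center and the rank}\label{sec-center}

We first compute one finite quotient of $\B$. Together with Proposition~\ref{prop-key} it gives Theorem~\ref{thm-normal}, and Theorem~\ref{thm-main} follows.

\subsection{Balanced vectors modulo $n$}

\begin{lemma}\label{lem-cohomology}
We have $\B/(n\BZ^{\V}+\Bo)\cong H^1(\OfS;\BZ_n)\cong\BZ_n^{2g}$.
\end{lemma}

\begin{proof}
For $\bk\in\B$ and an oriented edge $e$ of $\lambda$, let $\theta_{\bk}(e)\in\BZ_n$ be the value of $\bk$ at the first small vertex of $e$. Suppose that $e$ runs from $v_j$ to $v_{j'}$ in a face, and take $c_1,c_2,c_3$ as in \eqref{eq-balanced}. At the $t$-th small vertex of $e$ we have
\begin{equation}\label{eq-edge}
c_1x_1+c_2x_2+c_3x_3=(n-t)c_j+tc_{j'}\equiv t(c_{j'}-c_j)\pmod n .
\end{equation}
Hence $\theta_{\bk}(e)=c_{j'}-c_j$. So $\theta_{\bk}$ changes sign when $e$ is reversed and sums to zero around each face; that is, it is a cellular $1$-cocycle on $\OfS$. Since $x_1+x_2+x_3=n$, it vanishes exactly when $\bk\in n\BZ^{\V}$.

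Conversely, on each face any cocycle $\theta$ has the form $c_{j'}-c_j$ for some $c_1,c_2,c_3\in\BZ_n$. By \eqref{eq-edge}, the functions $\sum_jc_jx_j$ agree along the edges and define a map $\V\to\BZ_n$. Any integer lift $\bk$ of this map is balanced and has $\theta_{\bk}=\theta$. Thus $\B/n\BZ^{\V}$ is the group of $1$-cocycles.

For $\bb(\lambda,p,i)$ we may take $c_j=-i$ at the corners at $p$, and $c_j=0$ at the others. Its cocycle is therefore $-i$ times the coboundary of the indicator function of $p$. By Proposition~\ref{prop-key}(b), and since $i=1$ occurs, $\Bo$ maps onto the group of coboundaries.
\end{proof}

\subsection{The normal form of the anti-symmetric pairing}\label{sub-normal}

Let $W$ be a finite-dimensional $\BQ$-vector space with a nondegenerate anti-symmetric form $\langle\cdot,\cdot\rangle$. Let $\Lambda\subset W$ be a lattice, that is, a finitely generated subgroup spanning $W$. We use two standard facts.
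\begin{enumerate}[label={\rm (F\arabic*)}]
\item The dual lattice $\Lambda^\vee=\{w\in W\mid\langle w,\Lambda\rangle\subset\BZ\}$ satisfies $(\Lambda^\vee)^\vee=\Lambda$.
\item If the form is integral on $\Lambda$, then $\Lambda$ has a basis consisting of mutually orthogonal pairs $\bx_l,\by_l$ such that the numbers $s_l=\langle\bx_l,\by_l\rangle$ are positive and $s_1\mid s_2\mid\cdots$ \cite[Theorem IV.1]{New72}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm-normal}]
The form $\langle\bk,\bt\rangle=\frac1n\bk\Q\bt^T$ descends to a nondegenerate form on $W=\BQ^{\V}/K$. Let $\Bbar\cong\B/\Bo$ and $L$ be the images of $\B$ and $\BZ^{\V}$ in $W$. They are lattices with $nL\subset\Bbar\subset L$. Their rank is $2r$ by \eqref{eq-count} and Proposition~\ref{prop-key}(b).

Proposition~\ref{prop-key}(a) says that $L^\vee=\Bbar$. In particular, the form is integral on $\Bbar$. Choose a basis $\bx_1,\by_1,\dots,\bx_r,\by_r$ of $\Bbar$ as in (F2). By (F1),
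\[
L=\Bbar^{\vee}=\bigoplus_{l=1}^r\frac1{s_l}\big(\BZ\bx_l\oplus\BZ\by_l\big).
\]
Since $nL\subset\Bbar$, each $s_l$ divides $n$. Lemma~\ref{lem-cohomology} now gives
\[
\bigoplus_{l=1}^r\big(\BZ_{n/s_l}\big)^2\;\cong\;\Bbar/nL\;\cong\;\B/(n\BZ^{\V}+\Bo)\;\cong\;\BZ_n^{2g}.
\]
By the uniqueness of the invariant factors of a finite abelian group, $s_l=1$ for $l\leq g$ and $s_l=n$ for $l>g$. Finally, lift the $\bx_l,\by_l$ to $\B$ and adjoin the basis of $\Bo$ from Proposition~\ref{prop-key}(b).
\end{proof}

\subsection{Proof of Theorem~\ref{thm-main}}\label{sub-main}

\begin{proof}
By \eqref{eq-product}, we have $Z^{-\bt}Z^{\bk}Z^{\bt}=\hat\omega^{2n\langle\bk,\bt\rangle}Z^{\bk}$, and $\hat\omega^{2n}$ has order $N'$. Hence the center of $\Zo$ is spanned by the $Z^{\bk}$ with $\bk\in\mathcal B_{\lambda,N'}$. The monomials indexed by a set of coset representatives of $\B/\mathcal B_{\lambda,N'}$ then form a basis of $\Zo$ over its center.

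Using Theorem~\ref{thm-normal}, write $\B=U\oplus U'\oplus\Bo$, where $U$ is spanned by the $\bx_l,\by_l$ with $l\leq g$, and $U'$ by those with $l>g$. For every $M\geq1$, that theorem gives
\[
\mathcal B_{\lambda,M}=MU\oplus\frac{M}{\gcd(M,n)}\,U'\oplus\Bo .
\]
Taking $M=d$ and $M=N'=dN$, we obtain
\[
\mathcal B_{\lambda,d}=dU\oplus U'\oplus\Bo,
\qquad
\mathcal B_{\lambda,N'}=dNU\oplus NU'\oplus\Bo=N\mathcal B_{\lambda,d}+\Bo .
\]

(a) Since $\Bo\subset\mathcal B_{\lambda,d}$, the elements of $\mathcal B_{\lambda,N'}$ are exactly the sums
\[
N\bk+\sum_{p,i}t_{p,i}\,\bb(\lambda,p,i),\qquad \bk\in\mathcal B_{\lambda,d},\quad t_{p,i}\in\{0,\dots,N-1\}.
\]
The corresponding monomial is $\PT(Z^{\bk})\prod_{p,i}\big(Z^{\bb(\lambda,p,i)}\big)^{t_{p,i}}$, which proves (a).

(b) The index of $\mathcal B_{\lambda,N'}$ in $\B$ is $(dN)^{2g}N^{2r-2g}=d^{2g}N^{2r}$, and $2r=2(n^2-1)(g-1)+n(n-1)m$.
\end{proof}

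\begin{remark}
Self-folded triangles are excluded in \cite{Wan25}. We never assumed that the two sides of an edge belong to different faces. So, with the definitions of \S\ref{sec-prelim}, both theorems hold for triangulations with self-folded triangles as well.
\end{remark}

\begin{thebibliography}{KaW24}

\bibitem[BL07]{BL07}
Francis Bonahon and Xiaobo Liu.
Representations of the quantum Teichm\"uller space and invariants of surface diffeomorphisms.
\emph{Geometry \& Topology}, 11(2):889--937, 2007.

\bibitem[BW17]{BW17}
Francis Bonahon and Helen Wong.
Representations of the Kauffman bracket skein algebra, II: Punctured surfaces.
\emph{Algebraic \& Geometric Topology}, 17(6):3399--3434, 2017.

\bibitem[CD24]{CD24}
Tommaso Cremaschi and Daniel C. Douglas.
Monomial web basis for the ${\rm SL}(N)$ skein algebra of the twice punctured sphere.
arXiv:2407.04178.

\bibitem[DS20]{DS20}
Daniel C. Douglas and Zhe Sun.
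Tropical Fock--Goncharov coordinates for ${\rm SL}_3$-webs on surfaces I: construction.
arXiv:2011.01768.

\bibitem[FG06]{FG06}
Vladimir Fock and Alexander Goncharov.
Moduli spaces of local systems and higher Teichm\"uller theory.
\emph{Publications Math\'ematiques de l'IH\'ES}, 103:1--211, 2006.

\bibitem[Gon17]{Gon17}
Alexander Goncharov.
Ideal webs, moduli spaces of local systems, and 3d Calabi--Yau categories.
In \emph{Algebra, Geometry, and Physics in the 21st Century}. Birkh\"auser, 2017.

\bibitem[GS15]{GS15}
Alexander Goncharov and Linhui Shen.
Geometry of canonical bases and mirror symmetry.
\emph{Inventiones mathematicae}, 202:487--633, 2015.

\bibitem[GS18]{GS18}
Alexander Goncharov and Linhui Shen.
Donaldson--Thomas transformations of moduli spaces of $G$-local systems.
\emph{Advances in Mathematics}, 327:225--348, 2018.

\bibitem[KaW24]{KaW24}
Hiroaki Karuo and Zhihao Wang.
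Center of stated ${\rm SL}(n)$-skein algebras.
arXiv:2408.12520.

\bibitem[KiW24]{KiW24}
Hyun Kyu Kim and Zhihao Wang.
Naturality of ${\rm SL}_n$ quantum trace maps for surfaces.
arXiv:2412.16959.

\bibitem[KQ19]{KQ19}
Julien Korinman and Alexandre Quesney.
The quantum trace as a quantum non-abelianization map.
arXiv:1907.01177.

\bibitem[KT99]{KT99}
Allen Knutson and Terence Tao.
The honeycomb model of ${\rm GL}_n(\mathbb C)$ tensor products I: Proof of the saturation conjecture.
\emph{Journal of the American Mathematical Society}, 12(4):1055--1090, 1999.

\bibitem[LY23]{LY23}
Thang T. Q. L\^e and Tao Yu.
Quantum traces for ${\rm SL}_n$-skein algebras.
arXiv:2303.08082.

\bibitem[New72]{New72}
Morris Newman.
\emph{Integral Matrices}. Academic Press, 1972.

\bibitem[Wan25]{Wan25}
Zhihao Wang.
Centers and representations of ${\rm SL}_n$ quantum Teichm\"uller spaces.
arXiv:2508.19727.

\end{thebibliography}

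\end{document}
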